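# The Segal conjecture for infinite groups without finiteness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück proved the Segal conjecture for a finite proper $G$-CW complex that maps to a finite-dimensional one with isotropy groups of bounded order. We replace these finiteness hypotheses by a necessary and sufficient condition on subgroups of prime order. For a countable group $G$, the stable cohomotopy of $BG$ is the derived completion of the equivariant stable cohomotopy of $\underline EG$ if and only if $\tilde\pi^0_s(BG)\to\tilde\pi^0_s(BC)$ is nonzero for every subgroup $C$ of prime order. This holds for all countable residually finite groups. It fails for Thompson's groups $T$ and $V$.

## 1. Introduction

Let $G$ be a discrete group and write $X_{hG}=EG\times_GX$. For a space $Y$, put $D(Y)=\operatorname{map}(\Sigma^\infty_+Y,\mathbb S)$. For a proper $G$-CW complex $X$, let $D_G(X)$ be the corresponding mapping spectrum in proper $G$-spectra [DHLPS]. These are $E_\infty$-rings with
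$$\pi_{-m}D(Y)=\pi^m_s(Y),\qquad \pi_{-m}D_G(X)=\pi^m_G(X),$$
and there is a natural map $D_G(X)\to D_G(EG\times X)\simeq D(X_{hG})$.

Fix a proper $G$-CW complex $L$. The augmentation ideal $I=I_G(L)\subset\pi^0_G(L)$ consists of the classes that vanish along every $G$-map $G/1\to L$. Similarly, $\tilde\pi^0_s(Y)$ denotes the classes that vanish on every point of $Y$. A *complex over $L$* is a $G$-CW complex with a $G$-map to $L$.

### Previous results

Carlsson [Ca] proved the Segal conjecture for finite groups. Greenlees and May [GM] formulated it in terms of derived completion. For infinite groups, the best result I know is the following.

**Theorem (Lück [Lü, Theorem 0.2]).** *Suppose that $L$ is finite-dimensional and that its isotropy groups have bounded order. For every finite complex $X$ over $L$ and every $m$, the map*
$$\lambda\colon\{\pi^m_G(X)/I^n\pi^m_G(X)\}_n\longrightarrow\{\pi^m_s((X_{hG})^{(n-1)})\}_n$$
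*is a pro-isomorphism. In particular, if $\underline EG$ has a finite model, then $\pi^m_G(\underline EG)^\wedge_I\cong\pi^m_s(BG)$.*

This is modelled on the K-theory theorem of Lück and Oliver [LO]. Bárcenas [Bá] gives a version for families of $p$-subgroups under the same finiteness hypotheses. The recent generalizations [Ni, Su] enlarge the class of coefficients, but concern finite groups. Lück asks under which conditions $\lambda$ is a pro-isomorphism [Lü, Problem 3.4].

### New results

A *pair* $(H,x)$ consists of a finite subgroup $H\le G$ and a point $x\in L^H$. It determines maps $G/H\to L$ and $BH\to L_{hG}$. The first induces a restriction map from $\pi^0_G(L)$ to the Burnside ring $A(H)$. Derived completion is recalled in §2.

**Theorem A.** *Let $L$ be any proper $G$-CW complex. Consider the following statements.*

1. *For every pair $(C,x)$ with $|C|$ prime, the restriction $I\to A(C)$ is nonzero.*
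2. *The map $\lambda$ is a pro-isomorphism for every finite complex $X$ over $L$ and every $m$.*
3. *For every pair $(C,x)$ with $|C|$ prime, the restriction $\tilde\pi^0_s(L_{hG})\to\tilde\pi^0_s(BC)$ is nonzero.*
4. *The map $D_G(L)\to D(L_{hG})$ is a derived $I$-completion.*
5. *There are $\theta_1,\theta_2\in I$ such that, for every complex $X$ over $L$, finite or not, $D_G(X)\to D(X_{hG})$ is a derived completion both at $I$ and at $(\theta_1,\theta_2)$. In particular,*
$$D(X_{hG})\simeq\operatorname*{holim}_n\,D_G(X)/(\theta_1^n,\theta_2^n).$$

*Then $(5)\Rightarrow(4)\Rightarrow(1)\Leftrightarrow(2)\Rightarrow(3)$. If $L$ has countably many equivariant cells, all five statements are equivalent.*

This answers Lück's question for stable cohomotopy. Condition (3) is nonequivariant and involves no bound on dimension or torsion. The next theorem contains Lück's theorem and needs no countability.

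**Theorem B.** *Suppose that $L$ is finite-dimensional and that, for each prime $p$ separately, the $p$-subgroups of its isotropy groups have bounded order. Then (1)–(5) hold.*

**Corollary C.** *Let $G$ be countable. Then $D_G(\underline EG)\to D(BG)$ is a derived completion at the augmentation ideal if and only if*

$(*)$ *the map $\tilde\pi^0_s(BG)\to\tilde\pi^0_s(BC)$ is nonzero for every $C\le G$ of prime order.*

*In that case (1)–(5) hold for every proper $G$-CW complex $L$. Moreover:*

- *(a) Condition $(*)$ holds if $G$ is residually finite or is a subgroup of the finitary symmetric group $\Sigma_\infty$.*
- *(b) It fails if $G$ contains $\mathbb Z/p^\infty$.*
- *(c) For each prime $p$, it fails for some countable group whose only nontrivial finite subgroup has order $p$.*

Part (a) covers all finitely generated linear groups, such as $SL_3(\mathbb F_p[t])$. It also covers the lamplighter groups $C_p\wr\mathbb Z$ and the simple group $A_\infty$. These examples have finite subgroups of unbounded order.

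Part (b) applies to Thompson's groups $T$ and $V$, which contain the dyadic rotations. Since $\mathbb Z/p^\infty$ has a one-dimensional $\underline EG$, parts (b) and (c) show that neither of Lück's hypotheses on $L$ can simply be deleted.

For ordinary completion, the finiteness of $X$ can be dropped in nonpositive degrees.

**Theorem D.** *Let $L$ satisfy Lück's hypotheses, and let $X$ be any finite-dimensional complex over $L$. Then*
$$\pi^m_G(X)^\wedge_I\cong\pi^m_s(X_{hG})\qquad\text{for all }m\le0.$$
*This can fail for $m=1$, even when $X=L=\underline EG$.*

In particular, Lück's formula $\pi^0_G(\underline EG)^\wedge_I\cong\pi^0_s(BG)$ holds for every group of finite virtual cohomological dimension.

### Method

As in [LO, Lü], the problem is to find enough elements of $I$. Those papers push classes through an Atiyah–Hirzebruch spectral sequence, which requires bounds on dimension and torsion. We instead build equivariant classes from ordinary $p$-adic cohomotopy classes of $L_{hG}$.

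The construction uses Araki's splitting [Ar], a Frattini argument and Sullivan's arithmetic square. It also uses a $p$-adic variant of Stäckel's interpolation on countable sets, and a classical exponential operation in the spirit of [Se]. For finite groups, a prime-by-prime analysis of the completion appears in [Ra].

## 2. Preliminaries

We write $E_p$ for the $p$-completion of a spectrum $E$, and $W_GK=N_GK/K$. For a finite group $H$, let $O^p(H)$ be its smallest normal subgroup of $p$-power index. Call $H$ *$p$-perfect* if $O^p(H)=H$. The trivial group counts as a $p$-group.

### 2.1. Finite groups

Let $H$ be finite. Write $\mathbb S^H=D_G(G/H)$ for the genuine fixed points of the $H$-sphere, and $I(H)$ for the augmentation ideal of $A(H)$. We use the following known facts.

**(F1)** [Dr, tD] The marks $\phi_J[T]=|T^J|$ embed $A(H)$ in the ring $\mathcal C(H)$ of conjugation-invariant integer functions on subgroups $J\le H$. The cokernel is killed by $|H|$.

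The prime ideals of $A(H)$ are $\mathcal P(J,q)=\phi_J^{-1}(q\mathbb Z)$, with $q$ prime or zero. For $q$ prime, $\mathcal P(J,q)$ contains $I(H)$ if and only if $J$ is a $q$-group.

For each $p$-perfect $K\le H$ there is an idempotent $e^H_K\in A(H)_{(p)}$. Its mark at $J$ is $1$ if $O^p(J)$ is conjugate to $K$, and $0$ otherwise.

**(F2)** [tD] There is a splitting $\mathbb S^H\simeq\bigvee_{(J)}\Sigma^\infty_+BW_HJ$. Thus $\mathbb S^H$ is connective, $\pi_0\mathbb S^H=A(H)$, and the higher homotopy groups are finite.

**(F3)** [Ca] We have $\pi_*D(BH)\cong\pi_*\mathbb S^H\otimes_{A(H)}\hat A(H)$, where $\hat A(H)$ is the $I(H)$-adic completion. Additively, $\hat A(H)$ is the sum of $\mathbb Z$ and a profinite group.

Consequently $e_1^H\mathbb S^H_p\to D(BH)_p$ is an equivalence. For a $p$-group $P$,
$$\tilde\pi^0_s(BP)=I(P)\otimes\mathbb Z_p,\qquad \pi_0D(BP)_p=A(P)\otimes\mathbb Z_p .$$

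### 2.2. Marks

For a pair $(H,x)$, restriction followed by $\phi_H$ defines
$$\phi_{H,x}\colon\pi^0_G(L)\to\mathbb Z,\qquad \phi_{H,x}\colon\pi_0D_G(L)_p\to\mathbb Z_p .$$
Thus $I=\bigcap_x\ker\phi_{1,x}$.

Suppose a group $W$ acts on a space $Z$, and a finite $p$-subgroup $P\le W$ fixes $z\in Z$. By (F3), restriction along $BP\to Z_{hW}$ followed by $\phi_P$ defines a $\mathbb Z_p$-algebra map
$$\mu_{P,z}\colon\pi_0D(Z_{hW})_p\to\mathbb Z_p .$$
We call the values of all these maps *marks*. They do not change if the subgroup and point are conjugated, or if the point moves along a path of fixed points. Call $a\in\pi_0D(L_{hG})_p$ *reduced* if $\mu_{1,x}(a)=0$ for all $x$.

We will need infinite sums. Let $E$ be $p$-complete and let $y_n\in\pi_0E$ for $n\ge0$. The $y_n$ define a map $(\bigvee_n\mathbb S)_p\to E$. Write $\sum p^ny_n$ for the image of $(p^n)_n\in(\bigoplus_n\mathbb Z)^\wedge_p$. It differs from $\sum_{n<N}p^ny_n$ by a multiple of $p^N$. Hence every additive map $\mu\colon\pi_0E\to\mathbb Z_p$ satisfies
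$$\mu\Big(\sum p^ny_n\Big)=\sum p^n\mu(y_n).\tag{2.1}$$

### 2.3. Cell induction

All our functors $E$ from proper $G$-CW complexes (possibly over $L$) to spectra take homotopy colimits to homotopy limits. A natural map between them is therefore an equivalence if it is one on orbits.

Suppose that all $E(G/H)$ have homotopy only in one fixed degree $t$. Then $\pi_tE(L)$ is the Bredon cohomology group $H^0_G(L;\pi_tE)$. It consists of the families $m_{H,x}\in\pi_tE(G/H)$ that are compatible with restriction and conjugation and are locally constant in $x$.

### 2.4. Derived completion

See [GM] and [Lu, §7.3]. Let $R$ be an $E_\infty$-ring and $\mathfrak a\subset\pi_0R$ an ideal. An $R$-module $N$ is *$\mathfrak a$-complete* if
$$\operatorname{holim}(\cdots\xrightarrow{r}N\xrightarrow{r}N)\simeq0\qquad\text{for all }r\in\mathfrak a.$$
Complete modules are closed under homotopy limits. They include every module whose homotopy groups are killed by $\mathfrak a$.

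A map $M\to N$ is a *derived $\mathfrak a$-completion* if $N$ is $\mathfrak a$-complete and $\operatorname{map}_R(N,N')\to\operatorname{map}_R(M,N')$ is an equivalence for every $\mathfrak a$-complete $N'$.

Suppose $\mathfrak a$ is generated by a finite set $\Theta=\{\theta_1,\dots,\theta_k\}$, and write $M/\Theta$ for the iterated cofibre. A map $M\to N$ with $N$ complete is a derived completion if and only if $M/\Theta\to N/\Theta$ is an equivalence. In that case $N\simeq\operatorname{holim}_nM/(\theta_1^n,\dots,\theta_k^n)$.

From now on $R=D_G(L)$.

## 3. Separating sets

Call a subset $\Theta\subset I$ *separating* if the following holds for every pair $(H,x)$ and every prime $q$: if $q$ divides $\phi_{H,x}(\theta)$ for all $\theta\in\Theta$, then $H$ is a $q$-group.

**Lemma 3.1.** *Let $\Theta\subset I$ be separating.*

- *(a) For every pair $(H,x)$, the ideal $\Theta A(H)$ contains a power of $I(H)$.*
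- *(b) Statement (2) of Theorem A holds.*
- *(c) If $\Theta$ is finite, then for every complex $X$ over $L$, the map $D_G(X)\to D(X_{hG})$ is a derived completion both at $(\Theta)$ and at $I$.*

*Proof.* (a) Suppose $\mathcal P(J,q)$ contains $\Theta A(H)$. If $q$ is prime, then $J$ is a $q$-group. If $q=0$, then $J$ is an $r$-group for every prime $r$, so $J=1$. In both cases $\mathcal P(J,q)\supset I(H)$. Since $A(H)$ is Noetherian, (a) follows.

(b) We use Lück's criterion [Lü, Theorem 4.1], which holds for an arbitrary proper $L$. For stable cohomotopy it says that (2) holds provided that, for every pair $(H,x)$, each prime ideal of $A(H)$ containing the image of $I$ contains $I(H)$. Its other hypotheses concern only finite groups and are verified in [Lü, §5]. Now apply (a).

(c) The module $D(X_{hG})=D_G(EG\times X)$ is built by homotopy limits from modules $D_G(G/1)$. On their homotopy groups $\pi_0R$ acts through some $\phi_{1,x}$. So $D(X_{hG})$ is $I$-complete.

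Every $I$-complete module is $(\Theta)$-complete. It therefore suffices to show that $D_G(X)/\Theta\to D(X_{hG})/\Theta$ is an equivalence. By §2.3 we may take $X=G/H$. By (F3) and the flatness of $\hat A(H)$,
$$\pi_*(D(BH)/\Theta)\cong\pi_*(\mathbb S^H/\Theta)\otimes_{A(H)}\hat A(H).$$
The module $\pi_*(\mathbb S^H/\Theta)$ is killed by a power of $\Theta A(H)$, hence by a power of $I(H)$. So tensoring with $\hat A(H)$ does not change it. ∎

## 4. Constructing equivariant classes

### 4.1. A $p$-adic splitting

For each finite subgroup $K\le G$ there is a natural geometric fixed point map
$$\Psi_K\colon D_G(X)\to D\big((X^K)_{hW_GK}\big).$$
Here is a construction. For an orthogonal representation $U$ of any dimension, let $\mathbb S(U)$ be the spectrum with group action whose $n$th term is
$$\operatorname*{colim}_{V\subset U}\ \operatorname{Sing}\,\Omega^VS^{V\oplus\mathbb R^n},$$
where $V$ runs over all finite-dimensional subspaces.

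Take $U=\bigoplus_{\mathbb N}\mathbb R[G]$. For finite $H\le G$ this is a complete $H$-universe, and the $H$-invariant $V$ are cofinal. The construction can be applied to any orthogonal $G$-spectrum in place of the sphere. It turns $\pi_*$-isomorphisms into equivalences on the fixed points of all finite subgroups. Up to such equivalence, it leaves the levels of a $G$-$\Omega$-spectrum unchanged. Hence $D_G(X)$ is the spectrum of $G$-maps $X_+\to\mathbb S(U)$.

Restricting maps of spheres to $K$-fixed points gives a $W_GK$-map $\mathbb S(U)^K\to\mathbb S(U^K)$. The subspace $V=0$ gives an equivariant map from the sphere with trivial action to $\mathbb S(U^K)$, and this is an underlying equivalence. Define $\Psi_K$ as the composite
$$D_G(X)\to\operatorname{map}(X^K_+,\mathbb S(U^K))^{hW_GK}\simeq D\big((X^K)_{hW_GK}\big).$$

For finite $H$ with $K\trianglelefteq H$, passing to $K$-fixed points induces the map $A(H)\to A(H/K)$, $[T]\mapsto[T^K]$. By naturality, if $H/K$ is a $p$-group and $x\in L^H$, then
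$$\phi_{H,x}(b)=\mu_{H/K,x}(\Psi_Kb)\qquad\text{for all }b\in\pi_0D_G(L)_p.\tag{4.1}$$

Let $\mathcal K_p$ be a set of representatives for the conjugacy classes of finite $p$-perfect subgroups of $G$.

**Lemma 4.1.** *For every proper $G$-CW complex $X$, the maps $\Psi_K$ give an equivalence*
$$D_G(X)_p\xrightarrow{\ \simeq\ }\prod_{K\in\mathcal K_p}D\big((X^K)_{hW_GK}\big)_p .$$

*Proof.* We may take $X=G/H$. The $W_GK$-orbits in $(G/H)^K$ correspond to the $H$-conjugacy classes of subgroups $K'\le H$ that are $G$-conjugate to $K$. The corresponding stabilizer is isomorphic to $W_HK'$. So the map becomes
$$\mathbb S^H_p\to\prod_{(K)}D(BW_HK)_p,$$
with $(K)$ running over the classes of $p$-perfect subgroups of $H$. That this is an equivalence is Araki's splitting [Ar] combined with (F3). We recall the argument.

The $K$th component kills $e^H_{K'}\mathbb S^H_p$ when $(K')\ne(K)$, because $\phi_K(e^H_{K'})=0$ and $\pi_0D(BW_HK)_p$ is a local ring. Put $N=N_HK$ and $W=N/K$. On the remaining summand, the $K$th component is the $p$-completion of
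$$e^H_K\mathbb S^H_{(p)}\to e^N_K\mathbb S^N_{(p)}\to e^W_1\mathbb S^W_{(p)}\to D(BW)_p .$$

Write $\mathbb S_H$ for the $p$-local genuine $H$-sphere. The first arrow is obtained by taking $H$-fixed points of the ring map $e^H_K\mathbb S_H\to\operatorname{coind}_N^H(e^N_K\mathbb S_N)$. The geometric $J$-fixed points of the target are a product of copies of $\mathbb S_{(p)}$, one for each coset $hN$ with $O^p(J)=hKh^{-1}$. There is exactly one such coset if $O^p(J)$ is conjugate to $K$, and none otherwise. So the ring map is an equivalence on all geometric fixed points, and hence an equivalence.

The spectrum $e^N_K\mathbb S_N$ has trivial geometric fixed points at all subgroups not containing $K$. Its $K$-fixed points therefore agree with its geometric $K$-fixed points, which are $e^W_1\mathbb S_W$. So the second arrow is an equivalence. The third is a $p$-completion by (F3). ∎

### 4.2. Integrality

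**Lemma 4.2.** *Let $h$ be an integer-valued function on pairs. Suppose that for each prime $p$ there is $b_p\in\pi_0D_G(L)_p$ with $\phi_{H,x}(b_p)=h(H,x)$ for all pairs. Then some $\theta\in\pi^0_G(L)$ has these same marks.*

*Proof.* Let $E(X)$ be the cofibre of $D_G(X)\to\prod_pD_G(X)_p$. By (F2), $E(G/H)$ has homotopy only in degree $0$, where it equals $A(H)\otimes\hat{\mathbb Z}/\mathbb Z$. Since $\hat{\mathbb Z}/\mathbb Z$ is a rational vector space, this group is $\mathcal C(H)\otimes\hat{\mathbb Z}/\mathbb Z$.

By §2.3, an element of $\pi_0E(L)$ is therefore determined by its marks in $\hat{\mathbb Z}/\mathbb Z$. All marks of the image of $(b_p)_p$ vanish. So $(b_p)_p$ lifts to $\pi^0_G(L)$. ∎

### 4.3. Realization

For $v,w\in\prod_p\mathbb Z_p$, write $v\sim_pw$ if $v_q=w_q$ for all primes $q\ne p$. Let $\mathcal V\subset\prod_p\mathbb Z_p$. Call $f\colon\mathcal V\to\mathbb Z$ *admissible* if, for every prime $p$ and every $\sim_p$-class $\Lambda$ in $\mathcal V$, there are polynomials $g_n\in\mathbb Z_p[t]$ with
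$$f(v)=\sum_{n\ge0}p^ng_n(v_p)\qquad\text{for all }v\in\Lambda.$$

Suppose we are given a class $a_p\in\pi_0D(L_{hG})_p$ for each prime $p$. Define $v(H,x)\in\prod_p\mathbb Z_p$ by
$$v_p(H,x)=\mu_{S,x}(a_p),\qquad S\text{ a Sylow }p\text{-subgroup of }H.$$
By conjugation invariance, this does not depend on $S$.

**Proposition 4.3.** *Suppose $\mathcal V$ contains every $v(H,x)$ and $f\colon\mathcal V\to\mathbb Z$ is admissible. Then there is $\theta\in\pi^0_G(L)$ with $\phi_{H,x}(\theta)=f(v(H,x))$ for all pairs.*

*Proof.* Fix a prime $p$. By Lemma 4.2 it suffices to find $b\in\pi_0D_G(L)_p$ with these marks. Put $Y_K=(L^K)_{hW_GK}$. By Lemma 4.1, choose $\tilde a\in\pi_0D_G(L)_p$ with $\Psi_1\tilde a=a_p$.

*Step 1. For each $K\in\mathcal K_p$ there is $c_K\in\pi_0D(Y_K)_p$ with $\mu_{H/K,x}(c_K)=v_p(H,x)$ for every pair $(H,x)$ such that $O^p(H)=K$.*

Choose a Sylow $p$-subgroup $P$ of $K$ and put $\Gamma=N_GK\cap N_GP$. By the Frattini argument, $N_GK=K\Gamma$. So $\Gamma/P\to W_GK$ is onto, and its kernel $N_K(P)/P$ is finite of order prime to $p$. Consider the maps
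$$Y_K\xleftarrow{\ \alpha\ }(L^K)_{h(\Gamma/P)}\xrightarrow{\ \beta\ }Y_P,$$
where $\beta$ comes from the inclusions $L^K\subset L^P$ and $\Gamma/P\le W_GP$. The fibre of $\alpha$ is $B(N_K(P)/P)$, so $\alpha$ is a mod $p$ homology equivalence. Hence there is a unique $c_K$ with
$$\alpha^*c_K=\beta^*\Psi_P\tilde a.$$

Let $(H,x)$ be a pair with $O^p(H)=K$. Choose a Sylow $p$-subgroup $S$ of $H$ containing $P$. Then $S\cap K=P$ and $SK=H$. Thus $S\le\Gamma$, and $S/P$ maps isomorphically onto $H/K$. Applying (4.1) twice gives
$$\mu_{H/K,x}(c_K)=\mu_{S/P,x}(\Psi_P\tilde a)=\phi_{S,x}(\tilde a)=\mu_{S,x}(a_p)=v_p(H,x).$$

*Step 2. Construction of $b$.*

Let $Y$ be a component of $Y_K$, represented by a point $y\in L^K$. Let $\Lambda$ be the $\sim_p$-class of $v(K,y)$, and let $g_n$ be polynomials expressing $f$ on $\Lambda$. Put
$$b_Y=\sum_np^ng_n(c_K|_Y)\in\pi_0D(Y)_p.$$
By Lemma 4.1 there is $b$ with $(\Psi_Kb)|_Y=b_Y$ for all $K\in\mathcal K_p$ and all $Y$.

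Let $(H,x)$ be any pair. After conjugating, we may assume $K=O^p(H)\in\mathcal K_p$. Let $Y$ be the component of $Y_K$ determined by $x$, with $y$, $\Lambda$ and $g_n$ as above. For $q\ne p$, the Sylow $q$-subgroups of $H$ lie in $K$. Hence $v(H,x)\sim_pv(K,x)=v(K,y)$, that is, $v(H,x)\in\Lambda$. By (4.1), (2.1) and Step 1,
$$\phi_{H,x}(b)=\mu_{H/K,x}(b_Y)=\sum_np^ng_n(v_p(H,x))=f(v(H,x)).\qquad∎$$

### 4.4. Interpolation

**Lemma 4.4.** *Let $\mathcal V\subset\prod_p\mathbb Z_p$ be countable and contain $0$. There are admissible functions $f_1,f_2\colon\mathcal V\to\mathbb Z$, both vanishing at $0$, such that if a prime $q$ divides both $f_1(v)$ and $f_2(v)$, then $v\sim_q0$.*

*Proof.* List $\mathcal V$ as a finite or infinite sequence beginning with $0$. Each $\sim_p$-class $\Lambda=\{w^0,w^1,\dots\}$ inherits an enumeration, and the numbers $w^j_p$ are distinct.

We define $f=(f_1,f_2)$ recursively. At the same time, for every $p$ and $\Lambda$, we define coefficients $c_k\in\mathbb Z_p^2$ such that
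$$f(w)=\sum_kp^kc_k\prod_{j<k}(w_p-w^j_p)\qquad(w\in\Lambda).\tag{4.2}$$
This ensures admissibility. For $w=w^n$, equation (4.2) involves only $c_0,\dots,c_n$. We choose $c_n$ at the moment when $f(w^n)$ is defined.

Start with $f(0)=0$. Let $v\neq0$, and suppose all earlier points have been treated. Let $\Pi$ be the set of primes $p$ for which $v$ is not the first point of its $\sim_p$-class. It is finite, because two distinct points are $\sim_p$-equivalent for at most one $p$.

For $p\notin\Pi$, equation (4.2) at $v$ merely defines $c_0=f(v)$.

For $p\in\Pi$, we have $v=w^n$ with $n\ge1$. The coefficient of $c_n$ in (4.2) is a nonzero element of $\mathbb Z_p$. So the equation can be solved for $c_n$ exactly when $f(v)$ lies in a prescribed residue class modulo a power of $p$. The equation then forces $f(v)\equiv f(w^0)\pmod p$.

By the Chinese remainder theorem, choose $f_1(v)\ne0$ satisfying these finitely many congruences. Then choose $f_2(v)$ satisfying its congruences, and also $f_2(v)\equiv1$ modulo each prime outside $\Pi$ that divides $f_1(v)$.

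Suppose a prime $q$ divides both values. Then $q\in\Pi$, so $q$ divides both coordinates of $f(w^0)$ for an earlier point $w^0\sim_qv$. By induction $w^0\sim_q0$, and so $v\sim_q0$. ∎

**Corollary 4.5.** *For each prime $p$, let $a_p\in\pi_0D(L_{hG})_p$ be a reduced class whose marks take countably many values. There are $\theta_1,\theta_2\in I$ with the following property: if a prime $q$ divides both $\phi_{H,x}(\theta_1)$ and $\phi_{H,x}(\theta_2)$, then $v_p(H,x)=0$ for all $p\ne q$.*

*In particular, $\{\theta_1,\theta_2\}$ is separating if $\mu_{P,x}(a_p)\ne0$ for every $p$ and every pair $(P,x)$ with $P$ a nontrivial $p$-group.*

*Proof.* Since the classes are reduced, $v_p(H,x)=0$ unless $p$ divides $|H|$. So the vectors $v(H,x)$, together with $0$, form a countable set. Apply Lemma 4.4 and Proposition 4.3. The resulting classes lie in $I$ because $v(1,x)=0$. ∎

## 5. From subgroups of prime order to $p$-subgroups

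Fix a prime $p$ and put $\ell=1+p^2$. The map $z\mapsto\ell^z$ is injective on $\mathbb Z_p$. For a finite $p$-group $P$, let $o\colon A(P)\otimes\mathbb Z_p\to\mathbb Z_p$ be the linear map that counts orbits. By Burnside's lemma,
$$o(c)=\frac1{|P|}\sum_{g\in P}\phi_{\langle g\rangle}(c).$$

**Lemma 5.1.** *There is a natural homomorphism $\varepsilon\colon\tilde\pi^0_s(Y)\to(\pi_0D(Y)_p)^\times$ such that $\phi_P(\varepsilon(c))=\ell^{o(c)}$ for every finite $p$-group $P$ and every $c\in\tilde\pi^0_s(BP)$.*

*Proof.* Write $\underline n=\{1,\dots,n\}$. By the Barratt–Priddy–Quillen theorem [BP], the classes $[\underline n]-n\in\tilde\pi^0_s(B\Sigma_n)$ assemble to a homology equivalence $B\Sigma_\infty\to Q_0S^0$.

For a finite group $H$, the homotopy groups of $D(BH)_p$ are finitely generated $\mathbb Z_p$-modules by (F3). So the relevant $\lim^1$ terms vanish, and
$$\pi_0D(Q_0S^0)_p=\lim_n\pi_0D(B\Sigma_n)_p,$$
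$$\pi_0D(Q_0S^0\times Q_0S^0)_p=\lim_n\pi_0D(B\Sigma_n\times B\Sigma_n)_p.$$

Put $\varepsilon_n=\ell^{-n}[\operatorname{Map}(\underline n,\underline\ell)]\in\pi_0D(B\Sigma_n)_p$. Then $\varepsilon_1=1$, and $\varepsilon_{m+n}$ restricts to $\varepsilon_m\times\varepsilon_n$ on $B\Sigma_m\times B\Sigma_n$. So the $\varepsilon_n$ define a class $\varepsilon$ on $Q_0S^0$. It is $1$ at the base point, and its pullback under addition is $\varepsilon\times\varepsilon$. Since $\tilde\pi^0_s(Y)=[Y,Q_0S^0]$, pulling back $\varepsilon$ defines a natural homomorphism.

For a finite $P$-set $T$ and $c=[T]-|T|$, we have
$$\phi_P(\varepsilon(c))=\ell^{-|T|}\,|\operatorname{Map}(T,\underline\ell)^P|=\ell^{|T/P|-|T|}=\ell^{o(c)}.$$
Such elements generate the dense subgroup $I(P)$ of $I(P)\otimes\mathbb Z_p$. Every homomorphism $I(P)\otimes\mathbb Z_p\to\mathbb Z_p^\times$ is continuous, because finite-index subgroups of the source are open. So the formula holds for all $c$. ∎

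**Lemma 5.2.** *Let $(P,x)$ be a pair with $P$ a $p$-group, and let $C\le P$ have order $p$. Suppose $c\in\tilde\pi^0_s(L_{hG})$ restricts nontrivially to $BC$ at $x$. Then there is a reduced $a\in\pi_0D(L_{hG})_p$ with $\mu_{P,x}(a)\ne0$. If $c$ comes from $I$, then $a$ can be chosen so that its marks take countably many values.*

*Proof.* The numbers $\phi_{\langle g\rangle}(c|_{BP})$, for $g\in P$, are not all zero. By Newton's identities, one of their power sums is nonzero. That is, $o(c^k|_{BP})\ne0$ for some $k\ge1$.

Put $a=\varepsilon(c^k)-1$. By Lemma 5.1, $a$ is reduced and $\mu_{P,x}(a)\ne0$. If $c$ comes from $I$, then all orbit counts of restrictions of $c^k$ are integers. So every mark of $a$ has the form $\ell^z-1$ with $z\in\mathbb Z$. ∎

## 6. Proof of Theorem A

**(5)⇒(4).** Take $X=L$.

**(1)⇒(3).** The map $I(C)\to\tilde\pi^0_s(BC)$ is injective by (F3).

**(2)⇒(1).** Suppose $I\to A(C)$ is zero at a pair $(C,x)$ with $|C|=p$. Take $X=G/C$ and $m=0$. The source of $\lambda$ has inverse limit $A(C)\cong\mathbb Z^2$. The target has inverse limit $\mathbb Z\oplus\mathbb Z_p$. So (2) fails.

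**(1)⇒(2).** By Lemma 3.1 it suffices to show that $I$ is separating. Let $(H,x)$ be a pair and $q$ a prime such that $H$ is not a $q$-group. Choose a prime $p\ne q$ dividing $|H|$ and a Sylow $p$-subgroup $P\le H$.

By (1) and Lemma 5.2, there is a reduced class $a_p$ with $\mu_{P,x}(a_p)\ne0$ whose marks take countably many values. Put $a_r=0$ for all other primes $r$. Corollary 4.5 gives an element of $I$ whose mark at $(H,x)$ is not divisible by $q$.

**(4)⇒(1).** Let $F(X)$ be the fibre of $D_G(X)\to D(X_{hG})$. Suppose $I\to A(C)$ is zero at a pair $(C,x)$ with $|C|$ prime. Then $I$ kills the homotopy groups of the $R$-module $F(G/C)$, so this module is $I$-complete. By (4), every $R$-map from $F(L)$ to an $I$-complete module is null. We derive a contradiction by showing that the restriction $F(L)\to F(G/C)$ is not null.

Put $E(X)=\operatorname{map}(H\mathbb Q,F(X))$ and $\mathbb E=\operatorname{Ext}(\mathbb Q,\mathbb Z)$. The group $\mathbb E$ is a nonzero rational vector space. Both $\operatorname{Hom}(\mathbb Q,-)$ and $\operatorname{Ext}(\mathbb Q,-)$ vanish on profinite abelian groups.

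By (F2) and (F3), the spectra $\operatorname{map}(H\mathbb Q,\mathbb S^H)$ and $\operatorname{map}(H\mathbb Q,D(BH))$ therefore have homotopy only in degree $-1$. In that degree the map between them is the augmentation $A(H)\otimes\mathbb E\to\mathbb E$. So $E(G/H)$ has the single homotopy group
$$\pi_{-1}E(G/H)=I(H)\otimes\mathbb E.$$
By (F1), this is the group of conjugation-invariant $\mathbb E$-valued functions on the nontrivial subgroups of $H$.

Fix $0\ne e\in\mathbb E$. The constant functions with value $e$ form a compatible family. By §2.3 they define an element of $\pi_{-1}E(L)$, and its restriction to $G/C$ is nonzero. So $F(L)\to F(G/C)$ is not null.

**(3)⇒(5), when $L$ has countably many equivariant cells.** Every component of $L^H$ contains a vertex. There are countably many orbits of vertices, each with finite stabilizer. So there are only countably many pairs, up to conjugation and moving the point along a path of fixed points.

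Fix $p$. List the homomorphisms $\mu_{P,x}$, with $P$ a nontrivial $p$-group, as $\nu_1,\nu_2,\dots$. The list may be finite or empty. By (3) and Lemma 5.2, choose reduced classes $y_i$ with $\nu_i(y_i)\ne0$.

Choose positive integers $n_1<n_2<\cdots$ recursively so that, with $s_i=\sum_{j\le i}p^{n_j}y_j$,

- $\nu_i(s_i)\ne0$, which excludes at most one value of $n_i$;
- $n_{i+1}$ exceeds the $p$-adic valuation of $\nu_i(s_i)$.

By (2.1), the class $a_p=\sum_jp^{n_j}y_j$ is reduced and satisfies $\nu_i(a_p)\ne0$ for all $i$. Corollary 4.5 gives a separating set $\{\theta_1,\theta_2\}$, and Lemma 3.1(c) gives (5). ∎

**Remark 6.1.** One element does not suffice in (5). Let $G=\bigoplus_pC_p$, which is residually finite, and let $L=\underline EG$. Suppose a single $\theta\in I$ sufficed. Then $A(H)/\theta\cong\hat A(H)/\theta$ for each finite $H$. So every maximal ideal of $A(H)$ containing $\theta$ contains $I(H)$.

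By (F1), $\phi_{C_2\times C_q}(\theta)=\pm1$ for every odd prime $q$. Hence $\phi_{C_2}(\theta)\equiv\pm1\pmod q$ for all such $q$, so $\phi_{C_2}(\theta)=\pm1$. This contradicts $\phi_{C_2}(\theta)\equiv\phi_1(\theta)=0\pmod2$.

## 7. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* Fix $p$, and let $p^s$ bound the orders of the $p$-subgroups of isotropy groups of $L$. For each pair $(H,x)$ put
$$\xi_H=p^s-\frac{p^s}{|H|}[H/1]\in A(H)\otimes\mathbb Z_p.$$
Its mark is $0$ at the trivial subgroup and $p^s$ at all others. So these elements define a class $\xi\in H^0_G(L;A\otimes\mathbb Z_p)$.

Let $t\ge1$. By (F2) and the transfer, $\pi_t\mathbb S^H_p$ is a sum of quotients of the finite groups $\pi^s_t(BP_+)_{(p)}$, where $P$ is a $p$-group of order at most $p^s$. It is therefore killed by a power of $p$ depending only on $s$ and $t$.

Consider the Atiyah–Hirzebruch spectral sequence for $D_G(L)_p$. Since $L$ is finite-dimensional, only finitely many differentials leaving $E^{0,0}$ can be nonzero. Each lands in a group killed by a power of $p$. So $p^j\xi$ survives for some $j$.

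Apply $\Psi_1$ to a lift of $p^j\xi$ and put $k_p=j+s$. We obtain a reduced class $a_p$ with
$$\mu_{P,x}(a_p)=p^{k_p}\quad\text{for every pair with }P\text{ a nontrivial }p\text{-group}.\tag{7.1}$$
Corollary 4.5 and Lemma 3.1(c) give (5). By Theorem A, (5) implies (1)–(4). ∎

*Proof of Corollary C.* The order complex of the nonempty finite subsets of $G$ is a countable model for $\underline EG$. For this $L$, condition (3) is $(*)$. So the first claim follows from Theorem A.

If $(*)$ holds, the proof of Theorem A gives a separating set $\{\theta_1,\theta_2\}$ for $\underline EG$. Its pullback along $L\to\underline EG$ is separating for any proper $L$. Hence (5) holds for $L$, and so do (1)–(4).

(a) In both cases, each subgroup $C$ of prime order injects under some homomorphism $G\to\Sigma_\infty$, say into $\Sigma_n$. The class $BG\to B\Sigma_\infty\to Q_0S^0$ restricts on $BC$ to $[\underline n]-n$. This is nonzero because $C$ acts nontrivially on $\underline n$.

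(b) The group $I(C_{p^n})$ is generated by the elements $[C_{p^n}/J]-|C_{p^n}/J|$. Such an element restricts to $0$ in $I(C_p)$ if $J\neq1$, and to $p^{n-1}([C_p/1]-p)$ if $J=1$. So for $C_p\le\mathbb Z/p^\infty\le G$, the image of $\tilde\pi^0_s(BG)$ in $\tilde\pi^0_s(BC_p)\cong\mathbb Z_p$ lies in $\bigcap_np^{n-1}\mathbb Z_p=0$.

(c) We use the Kan–Thurston theorem in the form of [Le, Theorem A]. For a countable connected simplicial complex $Z$, it gives a homology equivalence $T_Z\to Z$, where $T_Z$ is an increasing union of finite aspherical complexes. Thus $T_Z\simeq BQ$ with $Q$ countable and torsion-free.

Take $Z\simeq K(\mathbb Z/p,2)$. The homotopy fibre of $BQ\to Z$ is $BG$ for a central extension
$$1\to C_p\to G\to Q\to1.$$
The only nontrivial finite subgroup of $G$ is $C_p$. Since $Z$ is simply connected and $BQ\to Z$ is a homology equivalence, $BG$ is acyclic. Hence $\tilde\pi^0_s(BG)=0$. ∎

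## 8. Proof of Theorem D

**Step 1: a single separating element.** Let $\Pi$ be the finite set of primes dividing the orders of isotropy groups of $L$. Take the classes $a_p$ from (7.1). For $\sigma\subset\Pi$, let $v^\sigma$ have $p$-coordinate $p^{k_p}$ for $p\in\sigma$ and $0$ otherwise. Then $v(H,x)=v^\sigma$, where $\sigma$ is the set of primes dividing $|H|$.

For $p\in\Pi$, choose a power $N_p$ of $p$ that is divisible by $p^{k_p}$ and congruent to $1$ modulo $q^{k_q}$ for all $q\in\Pi\setminus\{p\}$. Define
$$f(v^\emptyset)=0,\qquad f(v^{\{p\}})=N_p,\qquad f(v^\sigma)=1\ \text{ for }|\sigma|\ge2.$$
Then $f(v^{\sigma\cup\{p\}})\equiv f(v^\sigma)\pmod{p^{k_p}}$. So on each $\sim_p$-class, $f$ is an affine function of $v_p$ with integer coefficients. In particular $f$ is admissible.

Proposition 4.3 gives $\theta\in I$ with these marks, and $\{\theta\}$ is separating. By Lemma 3.1(c),
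$$D(X_{hG})\simeq\operatorname*{holim}_nD_G(X)/\theta^n.\tag{8.1}$$

**Step 2: the $I$-adic and $\theta$-adic topologies agree.** The restriction of $\theta$ to $A(H)$ depends only on the abstract group $H$, and only finitely many isomorphism types occur. So there is one $k$ with $I(H)^k\subset\theta A(H)$ for all pairs.

Since $\theta^2$ kills $\pi_*(\mathbb S^H/\theta)$, so does $I^{2k}$. By the skeletal filtration of $L$, the ideal $I^{2k(\dim L+1)}$ kills $\pi_0(R/\theta)$. This group contains $\pi_0R/(\theta)$. Therefore
$$I^{2k(\dim L+1)}\subset(\theta)\subset I.$$

**Step 3: for $m\le1$, the torsion subgroup of $M=\pi^m_G(X)$ has bounded exponent.** The isotropy groups of $X$ have bounded order. By (F2) and the Atiyah–Hirzebruch spectral sequence, the kernel of the edge map $M\to H^m_G(X;A)$ has bounded exponent. The target is zero for $m<0$ and torsion-free for $m=0$.

Let $m=1$. For an abelian group $B$, the group $H^0_G(X;\mathcal C\otimes B)$ consists of all conjugation-invariant, locally constant $B$-valued functions on the pairs of $X$. So $H^0_G(X;\mathcal C)\to H^0_G(X;\mathcal C/n)$ is onto for all $n$. Hence $H^1_G(X;\mathcal C)$ is torsion-free.

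Let $N$ be a common multiple of the isotropy orders. By (F1), multiplication by $N$ on the coefficient system $A$ factors through $\mathcal C$. So $N$ kills the torsion of $H^1_G(X;A)$.

**Step 4: for $m\le1$, one power of $\theta$ kills all $\theta$-power torsion in $M$.** Put $\chi(t)=(t-1)\prod_{p\in\Pi}(t-N_p)$. All marks of $\theta\chi(\theta)$ vanish. By the skeletal filtration, $(\theta\chi(\theta))^e$ kills $M$, where $e=\dim X+1$.

Let $y\in M$ be killed by a power of $\theta$, and put $z=\theta^ey$. Then $z$ is killed by $\chi(\theta)^e$ and by a power of $\theta$. Hence it is killed by a power of the nonzero integer $\chi(0)$. By Step 3, $z$ is killed by a positive integer $N'$ independent of $y$.

Thus $\mathbb Z[\theta]z$ is a quotient of the fixed finite ring $\mathbb Z[t]/(N',\chi^e)$. The length of this ring bounds the power of $\theta$ needed to kill $z$.

**Step 5: passing to the limit.** There are exact sequences
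$$0\to\pi^m_G(X)/\theta^n\to\pi_{-m}(D_G(X)/\theta^n)\to\pi^{m+1}_G(X)[\theta^n]\to0,$$
where $[\theta^n]$ denotes the kernel of $\theta^n$. The transition maps on the right are multiplication by $\theta$. For $m\le0$, the right-hand tower is pro-zero by Step 4.

So for all $m\le0$, the middle tower has limit $\pi^m_G(X)^\wedge_\theta$ and vanishing $\lim^1$. The Milnor sequence for (8.1), together with Step 2, gives $\pi^m_s(X_{hG})\cong\pi^m_G(X)^\wedge_I$.

**Failure for $m=1$.** Let $p\ne q$ be primes and $G=C_p\times\mathbb Z[1/q]$. Let $Z$ be the mapping telescope of degree $q$ self-maps of the circle. Its universal cover, with trivial $C_p$-action, is a two-dimensional model for $\underline EG$.

For an abelian group $B$, we have $H^1(Z;B)=\operatorname{Hom}(\mathbb Z[1/q],B)$ and $H^2(Z;B)=\operatorname{Ext}(\mathbb Z[1/q],B)$. The latter vanishes when $B$ is finite. The Atiyah–Hirzebruch spectral sequences over $Z$ therefore give
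$$\pi^1_G(\underline EG)=\operatorname{Hom}(\mathbb Z[1/q],A(C_p))=0,$$
$$\pi^1_s(BG)=\operatorname{Hom}(\mathbb Z[1/q],\mathbb Z\oplus\mathbb Z_p)=\mathbb Z_p .\qquad∎$$

This group is countable and residually finite. So derived completion cannot be replaced by ordinary completion in Corollary C.
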